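\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}^2}
\newcommand{\Hy}{\mathbb{H}^2}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Sp}{\mathbb{S}^1}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The Bernstein problem for constant mean curvature surfaces in $\M\times\R$ up to the critical value}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H>0$ and let $\M$ be a complete surface whose Gauss curvature satisfies $\kappa+4H^2\geq0$. We classify the complete surfaces of constant mean curvature $H$ in $\M\times\R$ whose angle function does not change sign. Such a surface is a vertical cylinder, or it lifts to an entire graph over the universal cover of $\M$. The entire graphs are governed by the integral $\omega$ of $\kappa+4H^2$ over that cover.

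When $\omega>2\pi$, there is no entire graph. When $\omega=2\pi$, there is exactly one, up to vertical translation and reflection.

When $0<\omega<2\pi$, the entire graphs correspond bijectively to the positive measures of mass $2\pi-\omega$ on the circle at infinity. For the hyperbolic plane, where $\omega=0$, only the Dirac masses have to be left out. No upper bound on the curvature is assumed.
\end{abstract}

\section{Introduction}

A complete surface of constant mean curvature in $\R^3$ has very little freedom once its normals are confined to a hemisphere. Bernstein's theorem on entire minimal graphs is the first instance. Hoffman, Osserman and Schoen \cite{HOS} showed that planes and right cylinders are the only examples with Gauss image in a closed hemisphere.

Let $\M$ be a complete surface with Gauss curvature $\kappa$, and let $\Sigma$ be a complete $H$-surface in $\M\times\R$, that is, an immersed surface of constant mean curvature $H$. Write $N$ for its unit normal and $\pi:\Sigma\to\M$ for the projection. The hemisphere condition now says that the angle function $\nu=\ip{N}{\partial_t}$ does not change sign. Under this condition, Espinar and Rosenberg \cite{ER} proved that $\Sigma$ is a vertical cylinder if $H\neq0$ and $\inf_{\pi(\Sigma)}(\kappa+4H^2)>0$. They also classified the minimal examples when $\kappa\geq0$.

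For $H\ne0$ their theorem stops short of the critical value, where the infimum is zero and entire graphs first appear. We solve the classification problem in the whole range $\kappa+4H^2\geq0$. The answer depends on a single scale invariant number,
\[
\omega=\int_{\widetilde{\M}}(\kappa+4H^2)\,dA\in[0,+\infty],
\]
where $\widetilde{\M}$ is the universal cover. We count entire graphs up to vertical translation, and we take their mean curvature vector to point upwards. Our main result is the following.

\medskip
\noindent{\bf Theorems \ref{tnon} and \ref{tmain}.} {\it Let $H>0$ and let $\M$ be complete and simply connected, with $\kappa+4H^2\geq0$. If $\omega>2\pi$, there is no entire $H$-graph in $\M\times\R$. If $\omega\leq2\pi$, then $\M$ is conformally the unit disk, and each entire $H$-graph $u$ has a measure at infinity $\mu_u\geq0$ on $\Sp$, of mass $2\pi-\omega$. Moreover:
\begin{itemize}
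\item If $\omega=2\pi$, there is exactly one entire $H$-graph.
\item If $0<\omega<2\pi$, the map $u\mapsto\mu_u$ is a homeomorphism from the space of entire $H$-graphs onto the space of all positive measures of mass $2\pi-\omega$.
\item If $\omega=0$, it is a homeomorphism onto the space of positive measures of mass $2\pi$ that are not supported at one point.
\end{itemize}}

The measure $\mu_u$ records by how much the flux of the graph across large circles falls short of their length.

Let us place this result among earlier ones. The case $\M=\Hy$, $H=1/2$, is well understood. Hauswirth, Rosenberg and Spruck \cite{HRS} proved that complete multi-graphs are entire. The entire graphs were parametrized by holomorphic quadratic differentials in the work of Fern\'andez and Mira \cite{FM}, together with \cite{DH,HRS}. Cartier and Hauswirth \cite{CH} prescribed the behavior at infinity of graphs close to the rotational one, subject to one integral constraint, and proved uniqueness in their class. By the duality of Lee and Manzano \cite{LM}, entire $1/2$-graphs over $\Hy$ correspond to complete maximal surfaces in anti-de Sitter space. The asymptotic Plateau problem for those surfaces was solved by Bonsante and Schlenker \cite{BS} and by Labourie, Toulisse and Wolf \cite{LTW}. Our case $\omega=0$ is essentially the Riemannian form of that solution, and we do not claim it as new. We prove it along the way, because the general case depends on it.

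When $\kappa$ is not constant, the holomorphic differential, the harmonic Gauss map and the explicit barriers used in those papers are no longer available. Salavessa's inequality \cite{Sa} bounds $2H$ by the Cheeger constant of $\M$, but it does not decide the case of equality. To our knowledge, the existence criterion, the uniqueness for $\omega=2\pi$ and the classification for $0<\omega<2\pi$ are new, even when $\M$ is hyperbolic outside a compact set.

The paper is arranged as follows. Section 2 collects the equations and the quoted results. In Section 3 we reduce the problem to entire graphs, by adapting an argument of Fischer-Colbrie \cite{FC}:

\medskip
\noindent{\bf Theorem \ref{tcover}.} {\it Let $\Sigma$ be a complete $H$-surface, $H>0$, whose angle function does not change sign. If $\kappa+4H^2\geq0$ on $\pi(\Sigma)$, then $\Sigma$ is a vertical cylinder or $\pi:\Sigma\to\M$ is a covering map.}

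\medskip
In Section 4 we treat $\omega>2\pi$ and obtain the sharp form of the cylinder theorem of \cite{ER}. In Section 5 we construct the measure at infinity and prove the classification for $\omega\leq2\pi$.

\section{Surfaces and flux forms in $\M\times\R$}

All surfaces are smooth, connected and without boundary, and $(\M,g)$ is complete. Let $\Sigma$ be an $H$-surface with induced metric $I$, shape operator $S$, extrinsic curvature $K=\det S$ and height function $h$. Put $T=\nabla h$, so that $|T|^2=1-\nu^2$. The following equations are standard (see \cite[Section 2]{ER}):
\begin{gather}
K(I)=K+\kappa\nu^2,\qquad \nabla\nu=-ST,\label{gauss}\\
\Delta\nu=-\big(4H^2-2K+\kappa(1-\nu^2)\big)\nu.\label{jacobi}
\end{gather}
If $\nu\geq0$, the strong maximum principle gives $\nu>0$ or $\nu\equiv0$. In the first case $\Sigma$ is stable. In the second case, if $\Sigma$ is complete, it is a vertical cylinder over a complete curve of geodesic curvature $2H$.

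Suppose now that $\M$ is simply connected and oriented. A homothety preserves $\omega$, so in studying graphs we may take $H=1/2$. The equation is then
\begin{equation}\label{pde}
\dv\frac{\nabla u}{\sqrt{1+|\nabla u|^2}}=1 .
\end{equation}
The {\it flux form} of $u$ is $\alpha_u=*du/\sqrt{1+|\nabla u|^2}$, where $*dx=dy$ in a conformal chart. For a $1$-form with $|\alpha|<1$ we set $V(\alpha)=\alpha/\sqrt{1-|\alpha|^2}$. Then $V(\alpha_u)=*du$, so a solution of \eqref{pde} satisfies
\begin{equation}\label{dual}
|\alpha_u|<1,\qquad d\alpha_u=dA,\qquad \dv V(\alpha_u)=0 .
\end{equation}
The map $V$ is the gradient of a strictly convex function. Hence
\begin{equation}\label{mono}
\ip{V(\alpha)-V(\alpha')}{\alpha-\alpha'}>0\quad\text{wherever }\alpha\neq\alpha'.
\end{equation}

We call a measurable $1$-form $\alpha$ {\it admissible} if $|\alpha|\leq1$ and $d\alpha=dA$ in the sense of distributions. If $\M$ is non-compact, fix a smooth form $\alpha_*$ with $d\alpha_*=dA$. An admissible form can be written as $\alpha_*+d\psi$ with $\psi$ locally Lipschitz. This defines its integral along any piecewise smooth path $\gamma$, and mollification gives
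\begin{equation}\label{calib}
\int_\gamma\alpha\leq{\rm Length}(\gamma).
\end{equation}
For $\xi\in\partial_\infty\Hy$, let $\alpha_\xi=dx/y$ in a half-plane model with $\xi=\infty$. This form is admissible on $\Hy$. It is not a flux form, since $|\alpha_\xi|\equiv1$.

Besides standard elliptic and $BV$ theory, we use the following results.
\begin{itemize}
\item {\it The Alexandrov--Bol inequality} \cite[\S2.2]{BZ}. A smooth compact disk $D$ of area $A$ and boundary length $L$ satisfies
\begin{equation}\label{bol}
L^2\geq2\Big(2\pi-\int_D(\kappa+1)^+dA\Big)A+A^2 .
\end{equation}
\item {\it Yau's Schwarz lemma} \cite{Y}. A complete conformal metric on the unit disk $\D$ with $\kappa\geq-1$ is at least as large as the Poincar\'e metric of curvature $-1$.
\item {\it Curvature estimates} \cite{RST}. A stable two-sided $H$-surface has second fundamental form bounded in terms of the distance to its boundary and a local bound for the ambient curvature.
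\item {\it The Brezis--Merle inequality} \cite[Theorem 1]{BM}. If $-\Delta v=f\not\equiv0$ on a Euclidean disk $D$ and $v=0$ on $\partial D$, then $\int_D\exp(2\pi|v|/\|f\|_{L^1})\leq C(D)$.
\item {\it Galloway's null splitting theorem} \cite[Theorem 4.1]{Ga}. Suppose a spacetime of dimension at least $3$ is null geodesically complete and has ${\rm Ric}(k,k)\geq0$ for all null vectors $k$. Then every inextendible achronal null geodesic lies in a smooth, achronal, totally geodesic null hypersurface which is a closed subset.
\end{itemize}

\section{Complete $H$-surfaces $\Sigma$ with $\kappa+4H^2\geq0$}

\begin{theorem}\label{tcover}
Let $\Sigma$ be a complete $H$-surface in $\M\times\R$, $H>0$, whose angle function does not change sign. Suppose $\kappa+4H^2\geq0$ on $\pi(\Sigma)$. Then either $\Sigma$ is a vertical cylinder over a complete curve of curvature $2H$, or $\pi:\Sigma\to\M$ is a covering map. In the second case the universal cover of $\Sigma$ is an entire graph in $\widetilde{\M}\times\R$.
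\end{theorem}

\begin{proof}
After a reflection in a slice, we may assume $\nu\geq0$. If $\Sigma$ is not a cylinder, then $\nu>0$. Since $\pi^*g=I-dh^2\geq\nu^2I$, it suffices to prove that $\hat I=\nu^2I$ is complete. Indeed, $\pi$ is then a local isometry defined on the complete surface $(\Sigma,\pi^*g)$, hence a covering.

Put $w=\log\nu$. By \eqref{gauss} and \eqref{jacobi}, the curvature $\hat K$ of $\hat I$ satisfies
\[
\nu^2\hat K=K(I)-\Delta w=\kappa+4H^2-K+|\nabla w|^2 .
\]
We claim that $K\leq4H^2\nu^2+\frac12|\nabla w|^2$. Where $\nu^2\geq1/2$, this follows from $K\leq H^2$. Elsewhere $|T|^2\geq1/2$. With $e=T/|T|$ and $a=\ip{Se}{e}$, we then have
\[
K\leq a(2H-a)\leq2H|Se|\leq2\sqrt2\,H\nu|\nabla w|\leq4H^2\nu^2+\tfrac12|\nabla w|^2 .
\]
Therefore
\begin{equation}\label{khat}
\hat K\geq\tfrac12|dw|_{\hat I}^2-4H^2 .
\end{equation}

Suppose $\hat I$ is incomplete. Join a fixed point to the boundaries of a compact exhaustion by shortest $\hat I$-geodesics. A subsequence converges to a divergent minimizing geodesic $\gamma$ of finite length $\ell$. Parametrize $\gamma$ by the remaining length $x\in(0,\ell]$. The second variation formula and \eqref{khat} give
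\[
\int w'^2f^2\,dx\leq2\int f'^2\,dx+8H^2\int f^2\,dx
\]
for every Lipschitz function $f$ with compact support in $(0,\ell)$.

Fix $x_0<\ell/2$. For $0<\delta<x_0$, take $f=\sqrt x$ on $[\delta,x_0]$ and let it decrease linearly to zero at $\delta/2$ and at $2x_0$. With $\Lambda=\log(x_0/\delta)$, we obtain $\int_\delta^{x_0}xw'^2\,dx\leq\Lambda/2+C$, where $C$ does not depend on $\delta$. By the Cauchy--Schwarz inequality,
\[
|w(\delta)-w(x_0)|\leq\sqrt{\Lambda(\Lambda/2+C)}\leq\Lambda/\sqrt2+C .
\]
Thus $1/\nu\leq C'x^{-1/\sqrt2}$ near $x=0$. The divergent path $\gamma$ therefore has finite $I$-length $\int dx/\nu$, which contradicts the completeness of $\Sigma$.
\end{proof}

\section{Entire $H$-graphs with $\omega>2\pi$}

From now on we normalize $H=1/2$ in the lemmas and proofs. We write $g_0=dr^2+\sinh^2r\,d\theta^2$ for the Poincar\'e metric on $\D$, and $B_R=\{r<R\}$. The subscript $0$ on norms, area elements and differential operators refers to $g_0$.

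\begin{lemma}\label{lconf}
Let $\M$ be complete and simply connected, with $\kappa\geq-1$. The following are equivalent:
\begin{itemize}
\item[(a)] $\omega\leq2\pi$.
\item[(b)] $\M$ is non-compact, and $L\geq A$ for every smooth compact disk in $\M$.
\end{itemize}
When they hold, $\M=(\D,e^{2\varphi}g_0)$ with
\begin{equation}\label{phi}
\varphi\geq0,\qquad\int_\D(e^{2\varphi}-1)\,dA_0=\omega .
\end{equation}
\end{lemma}

\begin{proof}
A sphere has $\omega>4\pi$, so (a) implies (b) by \eqref{bol}.

Assume (b). Suppose $\M$ were conformally the plane, and let $A(\rho)$ and $L(\rho)$ refer to $\{|z|\leq\rho\}$. The Cauchy--Schwarz inequality gives $A^2\leq L^2\leq2\pi\rho A'$. Then $1/A(1)\geq\int_1^\infty d\rho/(2\pi\rho)=\infty$, which is absurd.

So $\M=(\D,e^{2\varphi}g_0)$, and $\varphi\geq0$ by the Schwarz lemma. For the disks $B_r$ we have $A^2\leq2\pi A'\sinh r$, and hence
\[
\frac1{A(B_r)}\geq\frac1{2\pi}\int_r^\infty\frac{ds}{\sinh s}\geq\frac1{2\pi\cosh r}.
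\]
The hyperbolic area of $B_r$ is $2\pi(\cosh r-1)$, so $\int(e^{2\varphi}-1)\,dA_0\leq2\pi$. In particular $\varphi\in L^1(dA_0)$. The curvature equation reads
\begin{equation}\label{liou}
\Delta_0\varphi=(e^{2\varphi}-1)-(\kappa+1)e^{2\varphi}.
\end{equation}
Multiply it by $\eta(r-R)$, where $\eta$ is a smooth non-increasing function equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$, and integrate. These cutoffs have uniformly bounded Laplacian, supported in $R\leq r\leq R+1$. So the left side tends to $0$ as $R\to\infty$. Monotone convergence gives \eqref{phi}, and hence (a).
\end{proof}

\begin{theorem}\label{tnon}
Let $H>0$ and let $\M$ be complete and simply connected, with $\kappa+4H^2\geq0$. If $\omega>2\pi$, there is no entire $H$-graph in $\M\times\R$.
\end{theorem}

\begin{proof}
By the divergence theorem, an entire solution of \eqref{pde} implies condition (b) of Lemma \ref{lconf}.
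\end{proof}

\begin{corollary}\label{ccyl}
Let $\Sigma$ be as in Theorem \ref{tcover}. Then $\Sigma$ is a vertical cylinder, unless $\kappa\equiv-4H^2$ on $\M$, or $\M$ is simply connected with $\kappa+4H^2\geq0$ and $\omega\leq2\pi$.
\end{corollary}

\begin{proof}
If $\Sigma$ is not a cylinder, then $\pi(\Sigma)=\M$ and $\omega\leq2\pi$, by Theorems \ref{tcover} and \ref{tnon}. So $\widetilde{\M}$ is a disk, and the fundamental group of $\M$ is trivial or infinite. In the second case $\omega<\infty$ forces $\kappa+4H^2\equiv0$.
\end{proof}

\begin{remark}
By \eqref{phi}, the area of $\widetilde{\M}$ is infinite when $\omega\leq2\pi$. So Corollary \ref{ccyl} contains the cylinder theorems of \cite{ER} for $H\ne0$.
\end{remark}

\section{Entire $H$-graphs with $\omega\leq2\pi$}

In this section $\M=(\D,e^{2\varphi}g_0)$ satisfies the conditions of Lemma \ref{lconf}. We put
\[
E(r)=\int_0^{2\pi}(e^{2\varphi}-1)\sinh r\,d\theta\geq0,\qquad\text{so that}\qquad\int_0^\infty E\,dr=\omega .
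\]
The spaces $L^{3/2}(\D)$ and $W^{1,3/2}_0(\D)$ refer to the Euclidean metric. Both are preserved by the M\"obius transformations of $\D$.

We begin with the measure at infinity. For $\alpha=a\,dr+b\sinh r\,d\theta$ and $f\in C^\infty(\Sp)$, set
\[
\mu_{\alpha,r}(f)=\int_0^{2\pi}f(\theta)\,(\cosh r-b\sinh r)\,d\theta .
\]

\begin{lemma}\label{lmeas}
There is a universal constant $C$ with the following properties.
\begin{itemize}
\item[(1)] Let $|\alpha|\leq1$ and $d\alpha=c\,dA$ on $B_\rho$, where $c\leq1$ is constant and $(1-c)A(B_\rho)\leq\varepsilon\leq1$. For $1\leq R\leq r\leq r'<\rho$,
\[
|\mu_{\alpha,r}(f)-\mu_{\alpha,r'}(f)|\leq C\|f\|_{C^1}\Big(e^{-R/2}+\int_R^\infty E\,dr+\varepsilon\Big).
\]
\item[(2)] If $\alpha$ is admissible, then $\mu_\alpha=\lim_{r\to\infty}\mu_{\alpha,r}$ is a positive measure of mass $2\pi-\omega$. It depends continuously on $\alpha$ for weak convergence.
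\item[(3)] Two admissible forms $\alpha,\alpha'$ have the same measure if and only if $\alpha-\alpha'=d\psi$ with $\psi\in W_0^{1,3/2}(\D)$. In that case $\|\psi\|_{W^{1,3/2}}\leq C$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) We have $a^2+b^2\leq e^{2\varphi}$ and, in the sense of distributions,
\[
\partial_r(b\sinh r)-\partial_\theta a=c\,e^{2\varphi}\sinh r .
\]
Hence $\mu_{\alpha,r}(f)$ has a locally Lipschitz representative in $r$, which is the one we use, and
\begin{equation}\label{deriv}
\frac d{dr}\mu_{\alpha,r}(f)=\int f'a\,d\theta-\int f\,(c\,e^{2\varphi}-1)\sinh r\,d\theta .
\end{equation}
Also $\int b\sinh r\,d\theta=cA(B_r)\geq2\pi(\cosh r-1)-\varepsilon$. So, for almost every $r$,
\begin{equation}\label{key}
\begin{split}
\int\big(a^2+(1-b)^2\big)\sinh r\,d\theta&\leq\int(e^{2\varphi}+1-2b)\sinh r\,d\theta\\
&\leq E(r)+4\pi+2\varepsilon .
\end{split}
\end{equation}
By the Cauchy--Schwarz inequality, the integral of $|a|\,dr\,d\theta$ over $B_\rho\cap\{R\leq r\leq R+1\}$ is at most $Ce^{-R/2}$. Integrating \eqref{deriv} gives (1).

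(2) The limit exists by (1), with $c=1$ and $\varepsilon=0$. If $f\geq0$, then $b\leq e^{2\varphi}$ gives $\mu_{\alpha,r}(f)\geq-\|f\|_\infty E(r)$. Since $E$ is integrable, $\mu_\alpha$ is a positive distribution, hence a measure. Its mass is $\lim\,(2\pi\cosh r-A(B_r))=2\pi-\omega$, by \eqref{phi}. Finally, $\mu_\alpha(f)$ is the limit, uniformly in $\alpha$, of the weakly continuous functionals $\int_R^{R+1}\mu_{\alpha,r}(f)\,dr$.

(3) By \eqref{key}, the form $\alpha-\sinh r\,d\theta$ has $L^2$ norm at most $C$ on each set $\{k\leq r\leq k+1\}$, $k\geq0$. This norm is conformally invariant, and the set has Euclidean area at most $Ce^{-k}$. H\"older's inequality gives $\|\alpha-\sinh r\,d\theta\|_{L^{3/2}}\leq C$. So $\alpha-\alpha'=d\psi$ with $\psi\in W^{1,3/2}(\D)$ and $\|d\psi\|_{L^{3/2}}\leq C$. Moreover
\[
\mu_{\alpha,r}(f)-\mu_{\alpha',r}(f)=\int f'(\theta)\,\psi(r,\theta)\,d\theta .
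\]
Thus the measures agree exactly when the trace of $\psi$ is constant. Subtract this constant and apply Poincar\'e's inequality.
\end{proof}

The {\it measure at infinity} of an entire solution $u$ of \eqref{pde} is $\mu_u=\mu_{\alpha_u}$. The next two lemmas show that a sequence of solutions can degenerate in only one way.

\begin{lemma}\label{ldirac}
On $\Hy$, the form $\alpha_\xi$ has measure $2\pi\delta_\xi$, and it is the only admissible form with this measure.
\end{lemma}

\begin{proof}
In polar coordinates, $\alpha_\xi=*d\log(\cosh r-\sinh r\cos(\theta-\xi))$. So $\mu_{\alpha_\xi,r}$ has density $(\cosh r-\sinh r\cos(\theta-\xi))^{-1}$. This is the Poisson kernel, and it tends to $2\pi\delta_\xi$.

Let $\mathcal S$ be the set of $\psi\in W^{1,3/2}_0(\D)$ such that $\alpha_\xi+d\psi$ is admissible. Its elements are $2$-Lipschitz for $g_0$ and uniformly bounded in $W^{1,3/2}$. So $\mathcal S$ is compact for locally uniform convergence. In the half-plane model, $\mathcal S$ is invariant under horizontal translations, and admissibility says
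\[
y(\psi_x^2+\psi_y^2)\leq-2\psi_x .
\]
Hence $\psi\in\mathcal S$ is non-increasing in $x$, and its limits as $x\to\pm\infty$ belong to $\mathcal S$. These limits do not depend on $x$, so the same inequality makes them constant. They have zero trace, so they vanish. By monotonicity, $\psi=0$.
\end{proof}

\begin{lemma}\label{lcomp}
Let $u_j$ solve $d\alpha_{u_j}=c_j\,dA$ on domains exhausting $\M$, with constants $c_j\to1$. After passing to a subsequence, $\alpha_{u_j}$ converges weakly to an admissible form $\alpha$, and one of the following holds:
\begin{itemize}
\item $u_j-u_j(0)$ converges smoothly on compact sets to an entire solution $u$ of \eqref{pde}, and $\alpha=\alpha_u$.
\item $\M=\Hy$ and $\alpha=\alpha_\xi$ for some $\xi$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $\alpha_{u_j}=c_j\alpha_*+d\psi_j$ with $\psi_j(0)=0$. The $\psi_j$ are locally equi-Lipschitz, so we may assume that they converge locally uniformly to some $\psi$. Then $\alpha=\alpha_*+d\psi$ is admissible. If $|\nabla u_j|$ is locally uniformly bounded, elliptic estimates give the first case. So assume $|\nabla u_j(x_j)|\to\infty$ with $x_j\to x$.

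\medskip
{\bf Claim 1:} There is a unit speed curve $\Gamma:\R\to\M$ of geodesic curvature $+1$ such that $\int_{\Gamma[s,s']}\alpha=s'-s$ for all $s<s'$.

{\it Proof of Claim 1:} This is a divergence line in the sense of Mazet \cite{Ma}. Translate the graph of $u_j$ so that it passes through $(x_j,0)$. The graphs are stable, so their second fundamental forms are uniformly bounded over compact subsets of $\M$. A subsequence of the pointed graphs therefore converges smoothly to a complete immersed $1/2$-surface. Its angle function is non-negative and vanishes at the base point, so it is a cylinder $\Gamma\times\R$.

Orient $\Gamma$ so that the limit normal is on its left. Its curvature is then $+1$. Each arc $\Gamma[s,s']\times\{0\}$ is a $C^1$ limit of arcs on the graphs, along which the normals converge. Their projections $\Gamma_j$ satisfy $\alpha_{u_j}(\Gamma_j')\to1$ uniformly. Since $\psi_j\to\psi$ locally uniformly, the claim follows.

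\medskip
{\bf Claim 2:} $\kappa\equiv-1$.

{\it Proof of Claim 2:} As in \cite{LM}, consider the Lorentzian metric $g-(dt+\alpha_*)^2$ on $\M\times\R$, time oriented by the unit Killing field $\partial_t$. The value of $dt+\alpha_*$ on the velocity of a geodesic is constant. So a null geodesic projects to a curve of constant speed in the complete surface $\M$, and it is defined for all time. Since $d\alpha_*=dA$, the submersion formulas give, for a horizontal unit vector $e$,
\[
{\rm Ric}(e,e)=\kappa+\tfrac12,\qquad{\rm Ric}(e,\partial_t)=0,\qquad{\rm Ric}(\partial_t,\partial_t)=\tfrac12 .
\]
Every null vector is a multiple of some $k=e+\partial_t$, and ${\rm Ric}(k,k)=\kappa+1\geq0$.

By \eqref{calib}, the function $t-\psi$ increases strictly along future timelike curves. So $\{t=\psi\}$ is achronal. By Claim 1, it contains the smooth null curve $s\mapsto(\Gamma(s),\psi(\Gamma(s)))$, on whose velocity $dt+\alpha_*$ equals $1$. An achronal null curve is a pregeodesic, and this normalization makes $s\in\R$ an affine parameter.

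Galloway's theorem now provides a closed, achronal, totally geodesic null surface $\mathcal N$. By the Raychaudhuri equation, ${\rm Ric}(k,k)=0$ along its generators. So $\kappa=-1$ on the projection of $\mathcal N$ to $\M$. This projection is open, because $\partial_t$ is transverse to $\mathcal N$. It is also closed, because $\mathcal N$ is closed and achronality bounds $t$ on the part of $\mathcal N$ over any compact disk. This proves Claim 2.

\medskip
Thus $\M=\Hy$. In a suitable half-plane model, $\Gamma$ is the horocycle $y=1$, traversed with $x$ increasing. Write $\alpha=dx/y+d\chi$. By Claim 1 we may take $\chi=0$ on $\Gamma$. Given $p=(x_0,y_0)$, consider the Euclidean segments from $(x_0-R,1)$ to $p$ and from $p$ to $(x_0+R,1)$. On each one, the hyperbolic length exceeds $\int dx/y$ by $O(1/R)$. Then \eqref{calib} gives $\pm\chi(p)\leq O(1/R)$. So $\chi=0$.
\end{proof}

For uniqueness we need the limits of a solution at infinity. Since $\kappa$ may be unbounded, the metric converges there only weakly, and we use a weak notion of solution. An admissible form $\alpha$ on $\Hy$ is a {\it weak solution} if it has the following comparison property:

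\begin{quote}
Let $U\subset\D$ be a closed round disk and $\sigma=\pm1$. Let $\beta$ be a smooth form on $U$ with $d\beta=dA_0$, $|\beta|_0<1$ and $\sigma\dv_0V_0(\beta)<0$. Then a primitive of $\sigma(\alpha-\beta)$ attains its maximum over $U$ on $\partial U$.
\end{quote}

Here $V_0$ is the map $V$ for $g_0$. The class of weak solutions is M\"obius invariant. It is also closed under weak limits, because the normalized primitives converge uniformly.

\begin{lemma}\label{linf}
Let $u$ be an entire solution of \eqref{pde} on $\M$. Let $\Phi_j$ be M\"obius transformations of $\D$ with $|\Phi_j(0)|\to1$. Then a subsequence of $\alpha_j=\Phi_j^*\alpha_u$ converges weakly in $L^4_{\rm loc}$ to a weak solution on $\Hy$.
\end{lemma}

\begin{proof}
Put $\varphi_j=\varphi\circ\Phi_j$ and $f_j=((\kappa+1)e^{2\varphi})\circ\Phi_j$. By \eqref{phi} and the finiteness of $\omega$, the non-negative functions $e^{2\varphi_j}-1$, $\varphi_j$ and $f_j$ tend to $0$ in $L^1(B_R)$ for each $R$.

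Let $v_j\geq0$ solve $-\Delta_0v_j=f_j$ on $B_R$, with zero boundary values. By \eqref{liou}, $\varphi_j-v_j$ is subharmonic. It is at most $\varphi_j$, so the mean value inequality bounds it above on $B_{R/2}$, uniformly in $j$. By the Brezis--Merle inequality, $e^{\varphi_j}$ is then bounded in $L^s(B_{R/2})$ for every finite $s$. Interpolation gives
\begin{equation}\label{ls}
e^{2\varphi_j}\longrightarrow1\quad\text{in }L^s_{\rm loc},\quad\text{for every }s<\infty .
\end{equation}
We have $|\alpha_j|_0\leq e^{\varphi_j}$ and $d\alpha_j=e^{2\varphi_j}dA_0$. So a subsequence of $\alpha_j$ converges weakly in $L^4_{\rm loc}$ to a form $\alpha$ which is admissible on $\Hy$.

Suppose the comparison property fails for some $U,\sigma,\beta$. Then $\sigma(\alpha-\beta)=d\chi$, with $\chi<0$ on $\partial U$ and $\max_U\chi>0$. Solve $\Delta_0G_j=e^{2\varphi_j}-1$ on $U$, with zero boundary values. By \eqref{ls}, $G_j\to0$ in $C^1(U)$. The forms $\beta_j=\beta+*dG_j$ converge uniformly to $\beta$, and $d\beta_j=d\alpha_j$. So $\sigma(\alpha_j-\beta_j)=d\chi_j$, where we may assume that $\chi_j\to\chi$ weakly in $W^{1,4}(U)$, hence uniformly. In particular $\chi_j^+$ vanishes near $\partial U$ for large $j$.

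Let $V_j$ be the map $V$ for the metric $e^{2\varphi_j}g_0$. The $L^2$ product of $1$-forms is conformally invariant. So \eqref{mono} and \eqref{dual} give
\[
\sigma\int_U\ip{V_j(\beta_j)}{d\chi_j^+}\leq\sigma\int_U\ip{V_j(\alpha_j)}{d\chi_j^+}=0 .
\]
Since $\varphi_j\geq0$, the forms $V_j(\beta_j)=\beta_j\,(1-e^{-2\varphi_j}|\beta_j|_0^2)^{-1/2}$ are uniformly bounded for large $j$. They converge to $V_0(\beta)$ in $L^2$, while $d\chi_j^+\to d\chi^+$ weakly. In the limit,
\[
-\sigma\int_U\chi^+\dv_0V_0(\beta)\,dA_0\leq0 .
\]
But the left side is positive, a contradiction.
\end{proof}

We can now prove the classification. Entire solutions, normalized by $u(0)=0$, carry the topology of smooth convergence on compact sets. Measures carry the weak topology.

\begin{theorem}\label{tmain}
Let $H>0$ and let $\M$ be complete and simply connected, with $\kappa+4H^2\geq0$ and $\omega\leq2\pi$. Let $\mathcal M$ be the set of measures $\mu\geq0$ on $\Sp$ of mass $2\pi-\omega$, with the Dirac masses removed if $\omega=0$. Then $u\mapsto\mu_u$ is a homeomorphism from the space of entire $H$-graphs onto $\mathcal M$. In particular, there is exactly one entire $H$-graph when $\omega=2\pi$.
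\end{theorem}

\begin{proof}
Lemmas \ref{lmeas} and \ref{ldirac} show that the map is continuous and takes values in $\mathcal M$. We first prove that it is onto. We then prove uniqueness for weak solutions on $\Hy$, and deduce uniqueness on $\M$.

\medskip
{\bf Claim A:} Every $\mu\in\mathcal M$ is the measure of an entire solution.

{\it Proof of Claim A:} Put $m=2\pi-\omega$. A bounded set $\Omega\subset\M$ of area $A$ and finite perimeter $P>0$ satisfies $P^2\geq2mA+A^2$. For a smooth set, fill in the holes, apply \eqref{bol} to the resulting disks, and use that $\sqrt{2mA+A^2}$ is increasing and subadditive. The general case follows by approximation. Hence $2P(P-A)\geq P^2-A^2\geq2mA$, which gives
\begin{equation}\label{deficit}
P-A\geq\frac{mP}{P+m}.
\end{equation}

Take $\varepsilon_j\in(0,1)$ tending to $0$. Choose smooth functions $f_j\geq0$ on $\Sp$ with $\int f_j\,d\theta=(1-\varepsilon_j)m$ and $f_j\,d\theta\to\mu$. Next choose $R_j\to\infty$ such that
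\[
E(R_j)\leq\varepsilon_j,\qquad \max f_j\leq\varepsilon_j\sinh R_j .
\]
Put $D_j=B_{R_j}$. Define $q_j$ on $\partial D_j$ by $q_j\,ds=f_j\,d\theta$, where $ds$ is arc length for $g$; then $0\leq q_j\leq\varepsilon_j$. Finally choose $c_j\in(0,1)$ with $(1-c_j)A(D_j)\leq\varepsilon_j$.

For $\Omega\subset D_j$ as above, let $Q$ be the integral of $q_j\,ds$ over the part of the reduced boundary of $\Omega$ that lies in $\partial D_j$. Then $Q\leq(1-\varepsilon_j)m$ and $Q\leq\varepsilon_jP$, so $Q(P+m)\leq mP$. By \eqref{deficit}, $A\leq P-Q$. The coarea formula turns this into
\begin{equation}\label{coer}
\int_{D_j}|v|\,dA\leq\int_{D_j}|Dv|+\int_{\partial D_j}(1-q_j)|v|\,ds,\qquad v\in BV(D_j).
\end{equation}

We now use the direct method, as in \cite{Gia,Giu}, for
\[
F_j(v)=\int_{D_j}\sqrt{1+|Dv|^2}-c_j\int_{D_j}v\,dA+\int_{\partial D_j}(1-q_j)|v|\,ds .
\]
By \eqref{coer} and $c_j<1$, minimizing sequences are bounded in $BV$. The functional is lower semicontinuous in $L^1$, because its boundary weight is continuous and lies in $[0,1]$. So it has a minimizer $v_j$.

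This minimizer is smooth in $D_j$, by the usual argument. Its subgraph locally minimizes perimeter minus $c_j$ times volume in the $3$-manifold $D_j\times\R$. The boundary of the subgraph is therefore a smooth surface of constant mean curvature, with $\nu\geq0$. It has finite area, so the density estimates bound its height over compact subsets of $D_j$. Hence no component is vertical, and \eqref{jacobi} gives $\nu>0$.

Put $u_j=-v_j$ and $\alpha_j=\alpha_{u_j}$. The Euler--Lagrange equation is $d\alpha_j=c_j\,dA$. Let $f\geq0$ be smooth on $\Sp$, and let $\zeta\geq0$ be a smooth function equal to $f(\theta)$ near $\partial D_j$. Divide $F_j(v_j+t\zeta)-F_j(v_j)\geq0$ by $t$ and let $t\downarrow0$. With Stokes' theorem, this gives
\[
\lim_{r\uparrow R_j}\int_{\partial B_r}f\alpha_j=\int_{D_j}(d\zeta\wedge\alpha_j+c_j\zeta\,dA)\leq\int_{\partial D_j}f\,(1-q_j)\,ds .
\]
Since $ds=e^\varphi\sinh R_j\,d\theta$, it follows that
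\[
\lim_{r\uparrow R_j}\mu_{\alpha_j,r}(f)\geq\int ff_j\,d\theta-\varepsilon_j\|f\|_\infty .
\]
Let $\alpha$ be a limit given by Lemma \ref{lcomp}. Apply Lemma \ref{lmeas}(1) to $\alpha_j$ and let $j\to\infty$. For each $R\geq1$ we get
\[
\int_R^{R+1}\mu_{\alpha,r}(f)\,dr\geq\mu(f)-C\|f\|_{C^1}\Big(e^{-R/2}+\int_R^\infty E\,dr\Big).
\]
So $\mu_\alpha\geq\mu$. Both measures have mass $m$, hence $\mu_\alpha=\mu$. Since $\mu\in\mathcal M$, the second case of Lemma \ref{lcomp} cannot occur. This proves Claim A.

\medskip
{\bf Claim B:} Two weak solutions on $\Hy$ with the same measure are equal.

{\it Proof of Claim B:} Let $\mathcal G$ consist of the forms $\alpha_\xi$ and the flux forms of entire solutions on $\Hy$. By Lemma \ref{lcomp}, it is weakly sequentially compact. By Claim A and Lemma \ref{ldirac}, it realizes every measure of mass $2\pi$. In view of Lemma \ref{lmeas}(3), it suffices to show that every element of
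\[
\mathcal P=\{\psi\in W_0^{1,3/2}(\D):\ d\psi=\alpha-\alpha',\ \alpha\text{ a weak solution},\ \alpha'\in\mathcal G\}
\]
is zero. The set $\mathcal P$ is M\"obius invariant. Its elements are $2$-Lipschitz for $g_0$ and uniformly bounded in $W^{1,3/2}$, and both classes of forms are weakly closed. So $\mathcal P$ is compact for locally uniform convergence.

Suppose $\mathcal P$ has a non-zero element. Choose $\psi\in\mathcal P$ and $\sigma=\pm1$ that maximize $\sigma\psi(0)$, and call the maximum $\lambda$. By invariance, $\lambda>0$ and $\sigma\psi\leq\lambda$ on all of $\D$. Write $d\psi=\alpha-\alpha'$ as above. By Lemma \ref{ldirac}, $\alpha'$ is not one of the $\alpha_\xi$. So it is smooth and satisfies \eqref{dual}.

We now use Hopf's barrier. Since $\psi$ has zero trace, the closed set $\{\sigma\psi=\lambda\}$ is not all of $\D$. So some disk $\{|z-z_0|\leq\rho\}\subset\D$ meets it at exactly one point $z_1$, with $|z_1-z_0|=\rho$. Let $U\subset\D$ be a small closed disk centered at $z_1$ that does not contain $z_0$. The operator
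\[
\mathcal Lw=\frac d{dt}\Big|_{t=0}\dv_0V_0(\alpha'+t\,dw)
\]
is elliptic, with smooth coefficients and no term of order zero. So $w=e^{-k|z-z_0|^2}-e^{-k\rho^2}$ satisfies $\mathcal Lw>0$ on $U$ when $k$ is large. For small $t>0$, the form $\beta=\alpha'-\sigma t\,dw$ satisfies $|\beta|_0<1$ and
\[
\sigma\dv_0V_0(\beta)=-t\mathcal Lw+O(t^2)<0\quad\text{on }U .
\]
The function $\sigma\psi+tw$ is a primitive of $\sigma(\alpha-\beta)$, and it equals $\lambda$ at $z_1$. On the compact set $\partial U\cap\{w\geq0\}$ we have $\sigma\psi<\lambda$. So $\sigma\psi+tw<\lambda$ on all of $\partial U$ for small $t$. This contradicts the comparison property of $\alpha$, and proves Claim B.

\medskip
{\bf Claim C:} Two entire solutions $u,u'$ on $\M$ with $\mu_u=\mu_{u'}$ differ by a constant.

{\it Proof of Claim C:} Write $\alpha_u-\alpha_{u'}=d\psi$, with $\psi\in W_0^{1,3/2}(\D)$ smooth. We first show that $\psi$ tends to $0$ at infinity.

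Let $|p_j|\to1$, and choose M\"obius transformations with $\Phi_j(0)=p_j$. Lemma \ref{lmeas}(3) applies to the metrics $\Phi_j^*g$, and its constant is universal. So the functions $\psi\circ\Phi_j$ are bounded in $W_0^{1,3/2}(\D)$. By Lemma \ref{linf}, along a subsequence their differentials converge weakly in $L^4_{\rm loc}$ to a difference $\alpha-\alpha'$ of weak solutions on $\Hy$. A further subsequence of $\psi\circ\Phi_j$ then converges locally uniformly to some $\psi_\infty\in W_0^{1,3/2}(\D)$ with $d\psi_\infty=\alpha-\alpha'$. By Lemma \ref{lmeas}(3), $\mu_\alpha=\mu_{\alpha'}$. Claim B gives $\psi_\infty=0$, so $\psi(p_j)\to0$ along the subsequence. As the sequence was arbitrary, $\psi$ tends to $0$ at infinity.

Thus $(\psi-\delta)^+$ has compact support for each $\delta>0$. By \eqref{dual},
\[
\int_{\{\psi>\delta\}}\ip{V(\alpha_u)-V(\alpha_{u'})}{\alpha_u-\alpha_{u'}}\,dA=0 .
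\]
By \eqref{mono}, $(\psi-\delta)^+$ is constant, hence zero. So $\psi\leq0$, and by symmetry $\psi=0$. Therefore $du=du'$, which proves Claim C.

\medskip
It remains to see that the inverse map is continuous. Suppose $\mu_{u_j}\to\mu\in\mathcal M$. By Lemma \ref{lmeas}(2), every weak limit of $\alpha_{u_j}$ has measure $\mu$. So the first case of Lemma \ref{lcomp} holds for every subsequence, and Claim C identifies the limit.
\end{proof}

\begin{remark}
Every case occurs for metrics that are hyperbolic outside a compact set. Let $k\geq0$ be smooth with compact support in $(0,\infty)$ and $\int e^{-s}k(s)\,ds<1$. Put
\[
J(\rho)=\sinh\rho-\int_0^\rho\sinh(\rho-s)\,k(s)\,ds .
\]
Then $J>0$ for $\rho>0$, and the complete metric $d\rho^2+J^2d\theta^2$ has $\kappa+1=k/J$. For $H=1/2$ we get $\omega=2\pi\int k$, which can be any non-negative number. Taking $k$ supported far from the origin makes $\kappa+1$ as small as we like. So an arbitrarily small, compactly supported increase in the curvature of $\Hy$ can remove all the entire $1/2$-graphs, or leave exactly one.
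\end{remark}

\end{document}
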